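\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\SoS}{\mathrm{SoS}}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ent}{\mathrm{H}}

\title{Sums of Squares with Clause Variables:\\
Static Refutations of Subexponential Size\\ for All $k$-CNF Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sum-of-squares refutations with extension variables for the clauses of width
at most~$\kappa$, called $\SoS(\kappa)$ refutations, are studied. Such a
refutation is a single identity between explicitly listed polynomials. Without
extension variables, some 3-CNF formulas in $n$ variables are known to need
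size $2^{\Omega(n)}$.

It is proved that, for fixed $k$ and $\epsilon>0$ and all large~$n$, every
unsatisfiable $k$-CNF formula in $n$ variables has an $\SoS(\epsilon n)$
refutation of size at most $2^{\epsilon n}$. Hence one layer of extension
variables is enough for the exponential time hypothesis to fail for
sum-of-squares. Bounds of this kind were previously known for $\TC$-Frege and
stronger systems.

A sparse formula is written as a sum of polynomially many pieces, each of low
rank across most members of a fixed family of cuts. A constant number of
squarings then turns the counting of satisfying assignments into a static
proof.

\medskip\noindent
\emph{Keywords:} propositional proof complexity, sum-of-squares, extension
variables, exponential time hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

The exponential time hypothesis (ETH) of Impagliazzo and Paturi~\cite{IP01}
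asserts that satisfiability of 3-CNF formulas in $n$ variables cannot be
decided in time $2^{o(n)}$. It was refuted in October 2026 by two preprints
\cite{Ope26,Ant26}, which count the satisfying assignments of a $k$-CNF formula
in time $2^{o(n)}$ for every fixed~$k$. Further proofs have been given by Mazor
and Pass~\cite{MP26} and by Gaspers~\cite{Gas26}.

Much of the unconditional evidence for ETH had come from proof complexity. The
run of a SAT algorithm on an unsatisfiable formula is a refutation in a
suitable proof system, and there are 3-CNF formulas that need refutations of
size $2^{\Omega(n)}$ in resolution \cite{Urq87,CS88}, in polynomial calculus
\cite{IPS99,BGIP01} and in sum-of-squares \cite{Gri01,Sch08,AH19}. The
reasoning behind the new algorithms must therefore go beyond these systems, and
one would like to know by how much. Uezato and Sonoda~\cite{US26} ask in which
proof systems every unsatisfiable 3-CNF formula has a refutation of size
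$2^{o(n)}$. They establish this bound for $\TC$-Frege, that is, for
constant-depth proofs with threshold connectives, and thereby for Frege and
extended Frege. They also report an earlier bound for the ideal proof system,
where checking a proof involves polynomial identity testing.

This paper answers the question for sum-of-squares with extension variables.
We prove that size $2^{o(n)}$ suffices for all $k$-CNF formulas, even when the
extension variables may only stand for clauses. In terms of the depth of the
formulas that receive new variables, this is optimal: the bound is false at
depth zero, and we obtain it at depth one.

Section~\ref{sec:sos} defines the system $\SoS(\kappa)$, which has a variable
for each clause of width at most~$\kappa$, and states the main result,
Theorem~\ref{the:main}. The system is related to sum-of-squares in the way that
Kraj\'{\i}\v{c}ek's system $R(\kappa)$~\cite{Kra01} is related to resolution.
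Extension variables that depend on few original variables have been studied
for polynomial calculus by Impagliazzo et al.~\cite{IMP23}. An $\SoS(\kappa)$
refutation has no intermediate lines, and each of its monomials is a CNF.
By the usual formalization of iterated sums and products~\cite{BPR00},
$\TC$-Frege can check such a refutation with polynomial overhead. We know of no
simulation in the other direction. Thus Theorem~\ref{the:main} gives the size
bound of~\cite{US26} in a more restricted system. Unlike Uezato and Sonoda, we
only prove that the refutations exist, and give no algorithm that writes them.

In Section~\ref{sec:pieces} we decompose a sparse formula into pieces of low
rank. The ingredients come from the new counting algorithms. Deforming the
inputs of the clauses by a polynomial in the single-bit flips of a hypercube,
up to a correction of low rank, is due to the OpenAI preprint~\cite{Ope26}; see
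the accounts in \cite{DL26,Gas26}. Splitting into pieces that have low rank
across different cuts is the method of the Anthropic preprint~\cite{Ant26} and
of Gaspers~\cite{Gas26}, who bounds the sum of the logarithms of the ranks
across two cuts. We need a version with many cuts in which every piece has low
rank across \emph{most} of them, so that products of pieces still have low rank
across some. A complete proof is included, and nothing is assumed about the
algorithms.

Section~\ref{sec:identities} shows that identities between such pieces have
short algebraic derivations. For a single partition of the variables, this
rests on the linear algebra that Raz and Shpilka~\cite{RS05} use for identity
testing. To pass from one partition to another we use a rank inequality of
Cadney et al.~\cite{CHLW14}.

The refutations are constructed in Section~\ref{sec:sparse}. The difficulty is
that a counting algorithm only evaluates a closed numerical expression, whereas
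a refutation has to reason about an arbitrary assignment. It is natural to
argue that fixing variables cannot increase the number of solutions. But the
algorithms compute these numbers with cancellation, so even their nonnegativity
needs a proof, and the obvious induction branches on all $n$ variables. We avoid
the induction by squaring before each block of variables is summed out. Sums of
squares have been used to test rational polynomials for zero by Arvind et
al.~\cite{AJS09}. Here the test is iterated block by block, which allows the
proof system itself to verify it. Section~\ref{sec:dense} removes the
assumption of sparsity with the sparsification lemma~\cite{IPZ01,CIP06}.

Uezato and Sonoda leave open whether bounded-depth Frege, without threshold
connectives, has refutations of size $2^{o(n)}$ for all 3-CNF formulas. We do
not settle that question. We also do not know whether Theorem~\ref{the:main}
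remains true when no squares are allowed.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Propositional logic.}
The variables $x_1,\ldots,x_n$ take the values $0$ (false) and $1$ (true). The
literal complementary to a literal $l$ is written $\bar l$. A \emph{clause} is
a set of literals without a complementary pair, and its \emph{width} is its
cardinality. A \emph{$k$-CNF formula} is a set of clauses of width at most~$k$;
not all $n$ variables have to appear in it. We identify a formula with the
0/1-valued function that it defines. An \emph{occurrence} in $F$ is a pair
$(C,x)$ such that $C\in F$ contains $x$ or $\bar x$. The formula is
\emph{$\Delta$-sparse} if every variable has at most $\Delta$ occurrences.

\paragraph{Functions.}
Unless other arguments are specified, a \emph{function} is a map
$f\colon\{0,1\}^n\to\mathbb Q$. If $\beta$ is an assignment to a set $B$ of
variables, then $f|_\beta$ is the result of substituting~$\beta$, regarded again
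as a function of all $n$ variables. We say that $f$ has \emph{height} at
most~$h$ if there is a positive integer $D\le 2^h$ such that all values of $Df$
are integers of absolute value at most $2^h$. Bounds on heights add under
products. They are preserved by passing to $f|_\beta$, and they grow by at most
$n$ on passing to $\sum_\beta f|_\beta$, where $\beta$ ranges over all
assignments to~$B$.

Logarithms are to base~2, and $\Ent$ is the binary entropy function.

\paragraph{Ranks.}
Let $A$ be a set of variables. The \emph{$A$-sections} of $f$ are the functions
of the variables in $A$ that arise by fixing all other variables. The dimension
of their span is denoted $\rk_A(f)$. It is the rank of the matrix of values of
$f$ with rows indexed by the assignments to~$A$ and columns by the assignments
to the other variables. Hence it does not change when $A$ is replaced by its
complement. It is also the least $p$ such that $f=\sum_{t=1}^p g_th_t$, where
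$g_t$ depends only on $A$ and $h_t$ only on the complement of~$A$.

\begin{prop}\label{pro:rank}
Let $A$ and $B$ be sets of variables.
\begin{enumerate}[\rm(a)]
\item $\rk_A(f+g)\le\rk_A(f)+\rk_A(g)$ and $\rk_A(fg)\le\rk_A(f)\,\rk_A(g)$.
\item $\rk_A(f|_\beta)\le\rk_A(f)$ for every assignment $\beta$ to~$B$, and
$\rk_A(\sum_\beta f|_\beta)\le\rk_A(f)$.
\item {\rm\cite{CHLW14}} $\rk_{A\cap B}(f)\le\rk_A(f)\,\rk_B(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (a) and (b) follow from the description by sums of products. For the last
claim of~(b), sum each $g_t$ over the assignments to $B\cap A$ and each $h_t$
over the assignments to $B\setminus A$.

For (c), write $f=f(u,v,w,z)$, where the four arguments are the assignments to
$A\cap B$, to $A\setminus B$, to $B\setminus A$, and to the remaining
variables. Choose a basis $f(\cdot,\cdot,w_j,z_j)$, $j\le\rk_A(f)$, for the span
of the $A$-sections, and a basis $g_t(u,w)$, $t\le\rk_B(f)$, for the span of the
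$B$-sections. Every $f(\cdot,v,w,z)$ is a linear combination of the functions
$f(\cdot,v,w_j,z_j)$, and each of these is a linear combination of the functions
$g_t(\cdot,w_j)$.
\end{proof}

\section{Sum-of-squares with clause variables}\label{sec:sos}

We use polynomials over $\mathbb Q$ in the formal variables $x_i$ and
$\bar x_i$, together with a \emph{clause variable} $y_C$ for each nonempty
clause $C$ of width at most~$\kappa$. For any clause $C$, let $\overline C$ be
the monomial $\prod_{l\in C}\bar l$. A polynomial is written as a list of
\emph{terms}, and like terms need not be combined. A term consists of a
coefficient in binary and a list of variables, possibly with repetitions, where
$y_C$ is written by listing~$C$. The \emph{length} of a term is its number of
bits.

\begin{defi}
The \emph{logical axioms} are the polynomials
\[
x_i+\bar x_i-1,\qquad x_i\bar x_i,\qquad y_C+\overline C-1 .
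\]
The \emph{input axioms} of a formula $F$ are the monomials $\overline C$ with
$C\in F$. An \emph{$\SoS(\kappa)$ refutation} of $F$ is a formal identity
\[
-1~=~\sum_j\lambda_js_j^2+\sum_a q_a\,a ,
\]
where $a$ ranges over logical axioms and input axioms, the $s_j$ and $q_a$ are
polynomials, and the $\lambda_j$ are positive rationals. Its \emph{size} is the
number of bits needed to write down the $\lambda_j$, the $s_j$, the $q_a$ and
the axioms used.
\end{defi}

Every truth assignment extends in exactly one way to the formal variables so
that the logical axioms vanish. In this way each polynomial \emph{represents} a
function. If the assignment satisfies $F$, the input axioms vanish as well, so
the system is sound. A refutation can be checked in polynomial time by
multiplying out.

A monomial represents a CNF formula. Conversely, a nonzero 0/1-valued function
of at most $\kappa$ variables is represented by a product of at most $2^\kappa$
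clause variables, one for each of its zeros. A polynomial \emph{mentions} $x_i$
if it contains $x_i$, $\bar x_i$, or some $y_C$ such that $x_i$ or $\bar x_i$
belongs to~$C$.

Replacing $y_{\{l\}}$ by $l$ shows that $\SoS(1)$ is ordinary sum-of-squares
with variables for negated literals. For this system the linear degree lower
bounds and the size--degree trade-off give the following.

\begin{thm}[\cite{Gri01,Sch08,AH19}]\label{the:known}
For infinitely many $n$ there is an unsatisfiable 3-CNF formula in $n$
variables all of whose $\SoS(1)$ refutations have size $2^{\Omega(n)}$.
\end{thm}

Our main result is that clause variables remove every lower bound of this
strength.

\begin{thm}\label{the:main}
Let $k\ge1$ and $\epsilon>0$. For all sufficiently large~$n$, every
unsatisfiable $k$-CNF formula in $n$ variables has an $\SoS(\epsilon n)$
refutation of size at most $2^{\epsilon n}$.
\end{thm}

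Letting $\epsilon$ decrease slowly with $n$ gives:

\begin{cor}
For every $k$ there is a function $\kappa(n)=o(n)$ such that every
unsatisfiable $k$-CNF formula in $n$ variables has an $\SoS(\kappa(n))$
refutation of size $2^{o(n)}$.
\end{cor}

The following notation is convenient for building refutations. A \emph{step} is
the product of a term and a logical axiom. A \emph{derivation} of $p\approx q$
is a list of steps whose sum is $p-q$. We write $p\approx_F q$ if the input
axioms of $F$ may also be used. Thus a refutation amounts to a derivation of
$-1\approx_F\sum_j\lambda_js_j^2$. For an assignment $\alpha$ to a set of
variables, let $e_\alpha$ be the product of the literals that $\alpha$ makes
true.

\begin{prop}\label{pro:eval}
Let $\alpha$ be an assignment to a set~$V$. Let $z$ be a formal variable that
mentions only variables in~$V$, and let $z(\alpha)$ be its value. Then
$e_\alpha z\approx z(\alpha)\,e_\alpha$ has a derivation with at most $2|V|+1$
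steps, each of length polynomial in~$n$.
\end{prop}

\begin{proof}
If $z$ is a false literal, then $e_\alpha z$ is a multiple of an axiom
$x_i\bar x_i$. If $z$ is a true literal, use
$e_\alpha z-e_\alpha=e_\alpha(z+\bar z-1)-e_\alpha\bar z$. If $z=y_C$, then
$e_\alpha z\approx e_\alpha-e_\alpha\overline C$ in one step, and the literals
of $\overline C$ can be evaluated one after another.
\end{proof}

\section{Pieces of low rank}\label{sec:pieces}

Let $\Gamma=\{0,1\}^c$, with addition modulo~2. A \emph{placement} assigns a
point of $\Gamma$ to each variable. It is \emph{balanced} if no point receives
more than $2n/2^c$ variables. Each coordinate $i$ defines a cut: $A_i$ is the
set of variables whose point has $i$-th coordinate~$0$. We put
\[
\rho_i(f)=\log\max\{1,\rk_{A_i}(f)\},\qquad
\mu(f)=\frac1c\sum_{i=1}^c\rho_i(f).
\]
If $\mu(f)$ is small, then $f$ has low rank across most of the cuts.

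\begin{thm}\label{the:pieces}
Let $k,\Delta,U\ge1$ and $\eta>0$. The following holds if $c$ is sufficiently
large, and $n$ is sufficiently large in terms of~$c$. Let $F_1,\ldots,F_U$ be
$\Delta$-sparse $k$-CNF formulas in $n$ variables, each with at most $n$
occurrences and without the empty clause. Then there are a balanced placement,
a set $M$ with $|M|\le(n+1)^c$, and functions $F_{u,m}$ for $u\le U$ and
$m\in M$, such that:
\begin{enumerate}[\rm(a)]
\item $F_u=\sum_{m\in M}F_{u,m}$;
\item $F_{u,m}$ depends only on variables that occur in $F_u$;
\item $F_{u,m}$ has height $O(n)$, with a constant that depends on~$c$;
\item $\mu(F_{u,m})\le\eta n$.
\end{enumerate}
\end{thm}

The proof needs a lemma which says that a translation of $\Gamma$ is local up
to a correction of low rank. As noted in the introduction, this idea is
from~\cite{Ope26}. Interpolation on the middle layers of the cube was used in a
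similar way by Alman and Williams~\cite{AW17}. For $d,z\in\Gamma$, let $J_d$ be
the $\Gamma\times\Gamma$ matrix with $(J_dv)_a=v_{a+d}$, and let $\chi_z$ be the
vector with entries $(-1)^{\langle z,a\rangle}$, $a\in\Gamma$.

\begin{lem}\label{lem:translate}
Let $t\ge1$ be an integer and $d\in\Gamma$. There are rational matrices $S$ and
$L$ with $J_d=S+L$, and a set $Z\subseteq\Gamma$ with
$|Z|\le 2^{c+1}e^{-2t^2/c}$, such that:
\begin{enumerate}[\rm(a)]
\item $S_{ab}=0$ if $a$ and $b$ differ in more than $2t$ coordinates;
\item $Lv$ is determined by the numbers $\langle\chi_z,v\rangle$ with $z\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|d|$ be the Hamming weight of~$d$, and let $w(z)$ be the number of
coordinates $i$ with $d_i=z_i=1$. Let $X$ be the sum, over the $i$ with
$d_i=1$, of the translations by the $i$-th unit vector. Then
$X\chi_z=(|d|-2w(z))\chi_z$ and $J_d\chi_z=(-1)^{w(z)}\chi_z$.

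There are at most $2t+1$ integers $w$ with $\bigl|w-|d|/2\bigr|\le t$. Choose a
rational polynomial $p$ of degree at most $2t$ with $p(|d|-2w)=(-1)^w$ for all
of them, and put $S=p(X)$ and $L=J_d-S$. Part~(a) holds because $X$ only
connects points at distance one.

Let $Z$ consist of the $z$ with $\bigl|w(z)-|d|/2\bigr|>t$. Hoeffding's
inequality gives the bound on~$|Z|$. The vectors $\chi_z$ form an orthogonal
basis, and $L\chi_z=0$ for $z\notin Z$. This proves~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:pieces}]
Put $t=\lceil c^{2/3}\rceil$ and $\gamma=2e^{-2t^2/c}$. Take $c$ so large that
\begin{equation}\label{eqn:c}
2t/c\le 1/2\qquad\text{and}\qquad 4\gamma(c+1)+\Ent(2t/c)\le\eta/2 .
\end{equation}

We place every variable, and also every clause of every $F_u$, independently at
a uniformly random point of~$\Gamma$. An occurrence $(C,x)$ has \emph{type}
$(a,b)$ if $C$ is at~$a$ and $x$ is at~$b$. The expected number of occurrences
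in $F_u$ of a given type is at most $n/4^c$. The variance is $O(n)$, since each
occurrence shares its clause or its variable with at most $k+\Delta$ others.
The number of variables at a given point has expectation $n/2^c$ and variance
at most~$n$. By Chebyshev's inequality, for large $n$ we can fix a choice such
that the placement of the variables is balanced and each $F_u$ has at most
$2n/4^c$ occurrences of each type.

Fix $u$. For each $d\in\Gamma$, distribute the occurrences in $F_u$ whose type
has the form $(a,a+d)$ among at most $2n/4^c$ \emph{layers}, so that no layer
contains two occurrences of the same type. Altogether there are at most
$2n/2^c$ layers. To each layer we attach the objects $S$, $L$ and $Z$ that
Lemma~\ref{lem:translate} gives for its~$d$, and a vector $v$ indexed
by~$\Gamma$. If the layer contains an occurrence $(C,x)$ of type $(b+d,b)$,
then $v_b=x$. Otherwise $v_b=0$. So $v_b$ is either $0$ or a variable of $F_u$
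placed at~$b$.

Let $T_1,\ldots,T_c$ be indeterminates, and write $T^m=\prod_iT_i^{m_i}$. For an
occurrence $o=(C,x)$ of type $(a,a+d)$, use the data of its layer to define
\[
\xi_o~=~(Lv)_a+\sum_{b\in\Gamma}S_{ab}\,v_b\,T^{a+b},
\]
where $a+b\in\{0,1\}^c$ is the sum modulo~2. At $T=(1,\ldots,1)$ we have
$\xi_o=(J_dv)_a=x$. Moreover, $\xi_o$ has degree at most one in each $T_i$ and
total degree at most $2t$ in~$T$.

Let $\varphi_C=1-\prod_{x\in C}(1-x)\prod_{\bar x\in C}x$ be the multilinear
polynomial of the clause~$C$. Substitute $\xi_{(C,x)}$ for each argument $x$ of
$\varphi_C$, and define the pieces by
\begin{equation}\label{eqn:deform}
\prod_{C\in F_u}\varphi_C(\xi)~=~\sum_{m\in M}F_{u,m}\,T^m,\qquad
M=\Bigl\{m\in\{0,\ldots,n\}^c:\ \sum_i m_i\le 2tn\Bigr\}.
\end{equation}
The set $M$ contains all exponents that can appear, since there are at most $n$
occurrences. Setting $T=(1,\ldots,1)$ gives~(a), and (b) is clear.

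For (c), let $D$ be a common denominator of the entries of all the matrices $S$
and~$L$. Let $E$ bound, at all Boolean points, the sum of the absolute values
of the coefficients of any $\xi_o$ as a polynomial in~$T$. Both can be chosen
to depend only on~$c$. If $F_u$ has $N$ occurrences, then $D^NF_{u,m}$ takes
integer values of absolute value at most $(2D(1+E))^N$.

It remains to prove~(d). Fix $m$ and a coordinate~$i$. The $i$-th coordinate
divides the variables and the clauses into a left and a right side. Consider
$F_{u,m}$ as a matrix whose rows and columns are the assignments to the two
sides. For every layer and every $z\in Z$, the number $\langle\chi_z,v\rangle$
is the sum of a contribution from the left and a contribution from the right.
Each contribution is an integer of absolute value at most $2^{c-1}$, and there
are at most $2\cdot(2n/2^c)\cdot\gamma2^c=4\gamma n$ contributions in all.
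Their values divide the matrix into at most $2^{4\gamma(c+1)n}$ rectangles. On
each rectangle all the numbers $(Lv)_a$ are constant.

On one such rectangle, write $\xi_o=\xi'_o+T_i\,\xi''_o$, where neither
$\xi'_o$ nor $\xi''_o$ contains~$T_i$. The monomial $T^{a+b}$ contains $T_i$
exactly when $a$ and $b$ lie on different sides. Hence $\xi'_o$ depends only on
variables on the side of the clause of~$o$, and $\xi''_o$ depends only on
variables on the other side. The left side of \eqref{eqn:deform} is multilinear
in the~$\xi_o$. Its coefficient of $T_i^{m_i}$ is therefore
\[
\sum_{O}\ \prod_{o\in O}\xi''_o\ \prod_{C\in F_u}(\partial_O\varphi_C)(\xi').
\]
Here $O$ ranges over the sets of $m_i$ occurrences, and $\partial_O$
differentiates $\varphi_C$ once in each $x$ with $(C,x)\in O$. Every factor
depends on one side only. So every summand is the product of two polynomials in
the remaining~$T_j$, one with coefficients depending on the left side and one
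with coefficients depending on the right side. The coefficient of
$\prod_{j\ne i}T_j^{m_j}$ in such a product has rank at most $(n+1)^c$.

There are at most $\binom n{m_i}\le 2^{n\Ent(m_i/n)}$ sets~$O$. Adding over
these sets and over the rectangles, we obtain
\[
\rho_i(F_{u,m})~\le~4\gamma(c+1)n+c\log(n+1)+n\Ent(m_i/n).
\]
Since $\Ent$ is concave and increasing on $[0,1/2]$, the average of
$\Ent(m_i/n)$ over $i$ is at most $\Ent(2t/c)$. Now (d) follows from
\eqref{eqn:c} once $c\log(n+1)\le\eta n/2$.
\end{proof}

\section{Identities between functions of low rank}\label{sec:identities}

\subsection{Representing a function}

Throughout this section, $s\ge1$, $U\ge2$ and $c\ge2s$ are integers,
$0<\theta\le1$, and $n$ is large in terms of all of them. We fix a balanced
placement in $\{0,1\}^c$ and put
\[
\kappa=2n/2^s .
\]
A number is \emph{light} if it is at most $2^{K\theta n}$, where the constant
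$K$ depends only on $s$ and~$U$. As with $O$-notation, the constant in the
conclusion of a statement may depend on the constants in its hypotheses. It
never depends on $\theta$ or~$c$. Every polynomial in $n$ is light for large~$n$,
even if its degree and coefficients depend on $\theta$ and~$c$.

\begin{defi}
A polynomial is \emph{light} if it has a light number of terms, each of length
at most $2^\kappa$ times a light number. A derivation is \emph{short} if it has
at most $4^\kappa$ times a light number of steps, each of length at most
$2^\kappa$ times a light number.
\end{defi}

When polynomials are multiplied, the numbers of terms multiply, but the lengths
only add. Hence a product of light polynomials is light, provided that the
number of factors is bounded in terms of $s$ and~$U$. A short derivation stays
short when it is multiplied by a light polynomial. Sums with a light number of
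summands preserve both properties. Since $pq-p'q'=(p-p')q+p'(q-q')$, the
factors in a product of boundedly many light polynomials can be replaced by
means of short derivations. We use these facts without further comment.

Let $I$ be a set of coordinates. Two variables lie in the same \emph{$I$-cell}
if their points agree on~$I$. There are at most $2^{|I|}$ cells, and if
$|I|\ge s$ then each contains at most $\kappa$ variables.

\begin{defi}
A polynomial is \emph{$I$-local} if each of its clause variables mentions
variables from only one $I$-cell. The set $I$ is \emph{good} for a function $f$
if $f$ has height at most $n^2$ and $\rho_i(f)\le3\theta n$ for all $i\in I$.
\end{defi}

\begin{lem}\label{lem:represent}
Suppose that $I$ is good for $f$ and $s\le|I|\le2s$. Then $f$ is represented by
an $I$-local light polynomial that mentions only variables on which $f$
depends.
\end{lem}

\begin{proof}
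We may assume $f\ne0$. Each $I$-cell $Q$ is an intersection of $|I|$ sets, each
of which is some $A_i$ or its complement. By Proposition~\ref{pro:rank}(c),
$\rk_Q(f)\le2^{6s\theta n}$. Choose $Q$-sections of $f$ that form a basis for the
span of all of them. After multiplication by the common denominator, write the
positive and the negative part of each in binary. This expresses each basis
element as a linear combination of at most $2(n^2+1)$ functions with values in
$\{0,1\}$. From all these 0/1-valued functions, select a basis $\mathcal B_Q$ of
their span. It has light size, and its members depend only on those variables
of $Q$ on which $f$ depends.

A projection onto the span of $\mathcal B_Q$, acting on the variables in~$Q$,
leaves $f$ unchanged. Applying these projections for all cells shows that $f$
is a linear combination of the products $\prod_Qg_Q$ with $g_Q\in\mathcal B_Q$.
There are at most $4^s$ cells, so the number of products is light.

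The products are linearly independent and 0/1-valued. Their coefficients
therefore solve a nonsingular linear system of light dimension, whose matrix
has entries in $\{0,1\}$ and whose right side consists of values of~$f$. By
Cramer's rule the coefficients have light length. Finally, represent each $g_Q$
by a product of at most $2^\kappa$ clause variables.
\end{proof}

For every function $f$ that has a good set of size~$s$, we fix one such set
$I_f$, and we let $[f]$ be a polynomial given by Lemma~\ref{lem:represent} for
$f$ and~$I_f$. If $f$ is constant, then $[f]$ is that constant.

\subsection{Deriving identities}

The sets $I_f$ vary from one function to another. The next theorem shows that
this causes no harm in an identity whose members have a good set in common.

\begin{thm}\label{the:identity}
Suppose that $h=\sum_{t=1}^N\prod_{u=1}^{U'}f_{t,u}$ as functions, where $N$ is
light and $U'\le U$. Suppose also that one set $I$ of size $s$ is good for $h$
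and for all the $f_{t,u}$. Then there is a short derivation of
\[
[h]~\approx~\sum_{t=1}^N\prod_{u=1}^{U'}[f_{t,u}].
\]
\end{thm}

We begin with two special cases of completeness for short derivations.

\begin{lem}\label{lem:few}
If a light polynomial $p$ represents the zero function and mentions at most
$\kappa$ variables, then $p\approx0$ has a short derivation.
\end{lem}

\begin{proof}
Let $V$ be the set of variables mentioned, and let $\alpha$ range over the
assignments to~$V$. We have
$\sum_\alpha e_\alpha=\prod_{x\in V}(x+\bar x)\approx1$, by a telescoping
derivation with fewer than $2^\kappa$ steps. Hence
$p\approx\sum_\alpha e_\alpha p$. For each $\alpha$ and each term of~$p$, apply
Proposition~\ref{pro:eval} to the variables of the term one after another. This
gives $e_\alpha p\approx p(\alpha)e_\alpha=0$. There are at most $2^\kappa$
assignments, and the total length of $p$ is at most $2^\kappa$ times a light
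number. So the derivation is short.
\end{proof}

\begin{lem}\label{lem:local}
Let $|I|=s$. If an $I$-local light polynomial $p$ represents the zero function,
then $p\approx0$ has a short derivation.
\end{lem}

\begin{proof}
Each monomial of $p$ factors as $\prod_Qm_Q$, where $m_Q$ mentions only
variables in the $I$-cell~$Q$. For each~$Q$, consider all the monomials $m_Q$
that arise in this way, and choose some of them that represent a basis for the
span of the functions represented by all of them. Every $m_Q$ represents the
same function as a linear combination $m'_Q$ of the chosen monomials. These
functions are 0/1-valued and their number is light, so by Cramer's rule $m'_Q$
is a light polynomial. Lemma~\ref{lem:few} gives a short derivation of
$m_Q\approx m'_Q$.

Replace all the factors $m_Q$ in $p$ by $m'_Q$. Since there are at most $2^s$
cells, this gives a short derivation of $p\approx p'$, where $p'$ is a linear
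combination of products with one chosen monomial from each cell. Distinct
products represent linearly independent functions, and $p'$ represents zero.
Hence $p'$ is the zero polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:identity}]
Let $f$ be $h$ or one of the $f_{t,u}$. The set $I\cup I_f$ is good for~$f$, and
its size lies between $s$ and~$2s$. Let $p_f$ be the polynomial that
Lemma~\ref{lem:represent} gives for this set. It is both $I$-local and
$I_f$-local. Applied with the set $I_f$, Lemma~\ref{lem:local} gives a short
derivation of $[f]\approx p_f$.

The polynomial $p_h-\sum_t\prod_up_{f_{t,u}}$ is $I$-local and light, and it
represents zero. Apply Lemma~\ref{lem:local} to it with the set~$I$, and then
replace each $p_f$ by~$[f]$.
\end{proof}

\section{Refutations of sparse formulas}\label{sec:sparse}

We can now prove Theorem~\ref{the:main} for formulas in which each variable has
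boundedly many occurrences.

\begin{thm}\label{the:sparse}
Let $k,\Delta\ge1$ be integers and $\epsilon>0$. For all sufficiently large~$n$,
every unsatisfiable $\Delta$-sparse $k$-CNF formula $F$ in $n$ variables has an
$\SoS(\epsilon n)$ refutation of size at most $2^{\epsilon n}$.
\end{thm}

The idea is to define functions $Y_r=F,\,Y_{r-1},\ldots,Y_0$, where $Y_{j-1}$
arises from $Y_j^2$ by summing out one block of variables. Then $Y_{j-1}$
equals $Y_j^2$ plus a sum of squares, so $Y_r=1$ implies $Y_0\ge1$. On the other
hand, $Y_0$ is the constant~$0$. In truth all the $Y_j$ vanish identically, but
the refutation cannot use this fact directly. It works with their pieces, which
need not vanish.

\begin{proof}
If $F$ contains the empty clause, then $1$ is an input axiom and there is
nothing to prove. So assume that it does not.

Choose $s\ge1$ with $2^s\ge12/\epsilon$. Then $\kappa=2n/2^s\le\epsilon n/6$.
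Put $U=k\Delta2^s$. The formula has at most $\Delta n$ clauses, and
$\lfloor\kappa/k\rfloor\ge n/(k2^s)$ for large~$n$. We can thus split $F$ into
formulas $F_1,\ldots,F_U$, some possibly empty, with at most $\kappa/k$ clauses
each. Each $F_u$ has at most $\kappa\le n$ occurrences, and hence at most
$\kappa$ variables occur in it.

Let $0<\theta\le1$ be a constant to be chosen at the end, and put
\[
r=\lceil1/\theta\rceil,\qquad \eta=\theta/(2^rU).
\]
Apply Theorem~\ref{the:pieces} with some $c\ge2s$. This gives a balanced
placement and pieces $F_{u,m}$, and we use the notions of
Section~\ref{sec:identities} for this placement. Split the variables into blocks
$B_1,\ldots,B_r$ of size at most $\theta n+1$.

\medskip\noindent\emph{The pieces of $Y_j$.}
Let $M_r=M^U$ and $M_{j-1}=M_j\times M_j$. Every $M_j$ has size polynomial
in~$n$. Define
\begin{align}
Y_{r,\sigma}&=\prod_{u=1}^UF_{u,\sigma_u}
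&&(\sigma\in M_r),\label{eqn:top}\\
Y_{j-1,(\sigma,\tau)}&=\sum_\beta (Y_{j,\sigma}Y_{j,\tau})|_\beta
&&(1\le j\le r;\ \sigma,\tau\in M_j).\notag
\end{align}
Here and below, $\beta$ ranges over the assignments to~$B_j$. The function
$Y_{j,\sigma}$ depends only on $B_1\cup\cdots\cup B_j$. By
Proposition~\ref{pro:rank} and downward induction on~$j$,
\begin{equation}\label{eqn:mu}
\mu(Y_{j,\sigma})\le2^{r-j}U\eta n=2^{-j}\theta n .
\end{equation}
Put $Y_j=\sum_{\sigma\in M_j}Y_{j,\sigma}$. Then $Y_r=\prod_uF_u=F$ and
$Y_{j-1}=\sum_\beta(Y_j|_\beta)^2$. Since $F$ is unsatisfiable, $Y_0=0$.

Let $D_\beta$ be the function that is $0$ on the assignments that agree with
$\beta$, and $1$ on all others. It is represented by $1-e_\beta$, so
$\rho_i(D_\beta)\le1$ for all~$i$. Put
$W_{j,\sigma,\beta}=D_\beta\cdot Y_{j,\sigma}|_\beta$. Every assignment agrees
with exactly one~$\beta$, and $D_\beta^2=D_\beta$. Therefore
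\begin{equation}\label{eqn:step}
Y_{j-1,(\sigma,\tau)}~=~Y_{j,\sigma}Y_{j,\tau}
+\sum_\beta W_{j,\sigma,\beta}W_{j,\tau,\beta}.
\end{equation}

\medskip\noindent\emph{Common good sets.}
All the functions in \eqref{eqn:top} and \eqref{eqn:step} have height $O(n)$,
which is at most $n^2$ for large~$n$. By \eqref{eqn:mu} we have
$\mu(Y_{j,\sigma})+\mu(Y_{j,\tau})\le\theta n$ for $j\ge1$. Hence at least
$c/2\ge s$ coordinates $i$ satisfy
\[
\rho_i(Y_{j,\sigma})+\rho_i(Y_{j,\tau})\le2\theta n .
\]
For such an~$i$, Proposition~\ref{pro:rank} shows that every function $f$ in
\eqref{eqn:step} has $\rho_i(f)\le2\theta n+1\le3\theta n$. So for each choice
of $j,\sigma,\tau$, the functions in \eqref{eqn:step} have a common good set of
size~$s$. The same holds for \eqref{eqn:top}, because
$\sum_u\mu(F_{u,\sigma_u})\le U\eta n\le\theta n$. The number of summands in
\eqref{eqn:step} is light. Thus Theorem~\ref{the:identity} applies to each of
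these identities.

\medskip\noindent\emph{The refutation.}
Define the light polynomials
\[
P_j=\sum_{\sigma\in M_j}[Y_{j,\sigma}],\qquad
R_{j,\beta}=\sum_{\sigma\in M_j}[W_{j,\sigma,\beta}].
\]
Adding the derivations for \eqref{eqn:step} over all pairs $(\sigma,\tau)$ gives
a short derivation of
\begin{equation}\label{eqn:chain}
P_{j-1}~\approx~P_j^2+\sum_\beta R_{j,\beta}^2\qquad(1\le j\le r).
\end{equation}
The functions $Y_{0,\sigma}$ are constants with sum zero, so $P_0$ is the zero
polynomial. At the other end of the chain,
\[
P_r~\approx~\sum_{\sigma\in M_r}\prod_u[F_{u,\sigma_u}]
~=~\prod_u\sum_{m\in M}[F_{u,m}]
~\approx~\prod_u\prod_{C\in F_u}y_C
~\approx_F~1 .
\]
The first relation comes from \eqref{eqn:top}. For the second, note that
$\sum_m[F_{u,m}]-\prod_{C\in F_u}y_C$ is light, represents zero, and mentions
only variables that occur in~$F_u$, so Lemma~\ref{lem:few} applies. For the
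last, replace the $y_C$ by $1$ one at a time, using
$y_C-1=(y_C+\overline C-1)-\overline C$. All three derivations are short.

Since $P_j^2-1=(P_j-1)^2+2(P_j-1)$, we can rewrite \eqref{eqn:chain} as
\[
(P_{j-1}-1)-2(P_j-1)~\approx~(P_j-1)^2+\sum_\beta R_{j,\beta}^2 .
\]
Multiply by $2^{j-1}$ and add over $j=1,\ldots,r$. The left sides add up to
$(P_0-1)-2^r(P_r-1)$. Using $P_0=0$ and $P_r\approx_F1$, we obtain a short
derivation of
\[
-1~\approx_F~\sum_{j=1}^r2^{j-1}\Bigl((P_j-1)^2+\sum_\beta R_{j,\beta}^2\Bigr).
\]
This is an $\SoS(\kappa)$ refutation of~$F$.

\medskip\noindent\emph{The size.}
The refutation consists of a short derivation and a light number of light
polynomials. Its size is therefore at most $8^\kappa2^{K\theta n}$, for a
constant $K$ that depends only on $s$ and~$U$. Note that $K$ does not grow
with~$r$. Each polynomial $[f]$ is obtained directly from
Lemma~\ref{lem:represent}, and the derivations for different $j$ are only added,
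not nested. We now choose $\theta\le\epsilon/(2K)$. Since
$8^\kappa\le2^{\epsilon n/2}$, the size is at most $2^{\epsilon n}$.
\end{proof}

\section{Formulas of arbitrary density}\label{sec:dense}

The sparsification algorithm of Impagliazzo et al.~\cite{IPZ01} repeatedly picks
a family of clauses with a common subclause, the \emph{heart}. In one branch it
adds the heart to the formula. In the other it adds the chosen clauses with the
heart removed. In both branches it deletes subsumed clauses. We need the
following properties of its recursion tree.

\begin{thm}[Sparsification lemma \cite{IPZ01,CIP06}]\label{the:sparsify}
For every $k$ and $\delta>0$ there is a $\Delta$ such that the following holds
for every $k$-CNF formula $F$ in $n$ variables, $n$ sufficiently large. There is
a full binary tree with at most $2^{\delta n}$ leaves, in which each node $v$
carries a $k$-CNF formula $F_v$ and each inner node $v$ also carries a nonempty
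clause $E_v$ of width at most~$k$, such that:
\begin{enumerate}[\rm(a)]
\item The formula at the root is a subset of $F$, and every $F_v$ implies~$F$.
\item Every clause at the left child of $v$ belongs to $F_v$ or equals~$E_v$.
\item Every clause at the right child of $v$ belongs to $F_v$ or equals
$C\setminus E_v$ for some $C\in F_v$ with $C\supseteq E_v$.
\item The formulas at the leaves are $\Delta$-sparse.
\end{enumerate}
\end{thm}

Although a static refutation cannot branch, it can multiply by the monomial
that describes a branch. This is all that is needed to finish the proof.

\begin{proof}[Proof of Theorem~\ref{the:main}]
Put $\delta=\epsilon/4$, and take the tree of Theorem~\ref{the:sparsify}
for~$F$. We assign a monomial $g_v$ to each node. The root receives~$1$. The
left child of $v$ receives $g_v\,y_{E_v}$, and the right child receives
$g_v\,\overline{E_v}$. The depth of the tree is at most $2^{\delta n}$, so $g_v$
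has at most $k2^{\delta n}$ factors.

The monomials at the two children of $v$ add up to
$g_v+g_v(y_{E_v}+\overline{E_v}-1)$. Hence $\sum_vg_v\approx1$, where the sum is
over the leaves, with one step for each inner node.

For a heart~$E$, Proposition~\ref{pro:eval} with the assignment that falsifies
$E$ gives $y_E\overline E\approx0$ in $O(k)$ steps. It follows that
$y_E^2\approx y_E$, because
$y_E^2-y_E=y_E(y_E+\overline E-1)-y_E\overline E$. The same proposition gives
$l^2\approx l$ for a literal~$l$. So $g_v^2\approx g_v$ in
$O(k^22^{\delta n})$ steps, and altogether
\begin{equation}\label{eqn:unity}
\sum_{v\text{ a leaf}}g_v^2~\approx~1 .
\end{equation}

We claim that for every node $v$ and every $C\in F_v$, the monomial
$g_v\overline C$ is divisible by an input axiom of~$F$ or by $y_E\overline E$
for some heart~$E$. At the root this follows from~(a). For a clause that a child
inherits from its parent, the claim is inherited too. For the clause $E_v$ at
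the left child of~$v$, the monomial contains $y_{E_v}\overline{E_v}$. For a
clause $C\setminus E_v$ at the right child, the monomial is
$g_v\overline{E_v}\cdot\overline{C\setminus E_v}=g_v\overline C$, to which the
induction hypothesis applies. This proves the claim, and so
$g_v\overline C\approx_F0$ in $O(k)$ steps.

Let $v$ be a leaf. By (a) and~(d), $F_v$ is unsatisfiable and $\Delta$-sparse.
Theorem~\ref{the:sparse} gives an $\SoS(\delta n)$ refutation
\[
-1~\approx_{F_v}~\sum_j\lambda_{v,j}\,s_{v,j}^2
\]
of size at most $2^{\delta n}$. Multiply it by $g_v^2$, and use the claim to
eliminate the input axioms of~$F_v$. The result is a derivation of
$-g_v^2\approx_F\sum_j\lambda_{v,j}(g_vs_{v,j})^2$. Adding over the leaves and
using \eqref{eqn:unity}, we get
\[
-1~\approx_F~\sum_{v\text{ a leaf}}\ \sum_j\lambda_{v,j}\,(g_vs_{v,j})^2 .
\]
For large $n$, all the clauses involved have width at most $\delta n$. Each of
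the at most $2^{\delta n}$ leaves contributes $2^{\delta n}n^{O(1)}$ terms and
steps, each of length $2^{\delta n}n^{O(1)}$. The total size is therefore
$2^{3\delta n}n^{O(1)}$, which is at most $2^{\epsilon n}$ for large~$n$.
\end{proof}

\end{document}
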